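# The Riemann hypothesis for averages of the Epstein zeta function over lattices without short vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We integrate the completed Epstein zeta function over the unimodular lattices $L\subset\mathbb R^n$ such that neither $L$ nor its dual has a nonzero vector in a given ball about the origin. In every rank $n\ge2$, all zeros of this integral are simple and lie on the critical line, provided the ball has volume at most $\kappa\log n$, where $\kappa>0$ is absolute. With finitely many exceptions, the same holds for every ball for which the region has positive measure, and for general truncations by covolumes of sublattices. No closed formula for the integrals is used. In rank two they deform Weng's zeta function into the Dedekind zeta function of $\mathbb Q(\sqrt{-3})$. We show that the Riemann hypothesis holds at the start of this deformation and fails before its end.

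## 1. Motivation and notation

The Riemann hypothesis asserts that the zeros of $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ lie on the line $\Re s=1/2$. The same question can be asked for the zeta function of a lattice. If $M$ is a Euclidean lattice of rank $m$, write $|M|$ for its covolume, $M^*$ for its dual, and $\min M$ for the length of a shortest nonzero vector. Put
$$E(M,z)=\sum_{0\ne v\in M}|v|^{-2z},\qquad \Lambda(M,z)=\pi^{-z}\Gamma(z)E(M,z).$$
The function $\Lambda$ is holomorphic apart from simple poles at $0$ and $m/2$, with residues $-1$ and $1/|M|$. It satisfies
$$\Lambda(M,z)=|M|^{-1}\Lambda(M^*,m/2-z).\tag{1}$$
For the hexagonal lattice, $E$ has the zeros of $\zeta(z)L(z,\chi_{-3})$. For other lattices it can vanish even in the half-plane of absolute convergence [DH]. Weng [W] conjectured that integration over the semistable lattices moves all the zeros to the critical line.

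Let $X$ be the space of lattices of covolume $1$ in $\mathbb R^n$, with its invariant probability measure $\mu$. Fix numbers $c_k=c_{n-k}\ge0$ for $1\le k<n$, with $c_1>0$, and set
$$D=\{L\in X:\ |L_1|\ge c_k\text{ for every sublattice }L_1\text{ of rank }k,\ 1\le k<n\}.$$
This set is compact and stable under duality. Throughout, $s=\sigma+it$, $w=ns/2$ and $\tau=1+|t|$. We study
$$Z_D(s)=\int_D\Lambda(L,w)\,d\mu(L)=Z_D(1-s).$$
Weng's zeta function is the case where every $c_k$ equals $1$. Our main example is
$$D_r=\{L\in X:\ \min L\ge r,\ \min L^*\ge r\},$$
for which $c_1=c_{n-1}=r$ and the other $c_k$ vanish. Let $V_n$ be the volume of the unit ball, and put $\lambda=V_nr^n$. Then $L\in D_r$ means that both $L$ and $L^*$ give sphere packings of density at least $2^{-n}\lambda$.

For $n=2$ and $r\le1$ one has
$$Z_{D_r}(s)=\frac6\pi\Big(\zeta^*(2s)\frac{r^{2-2s}}{s-1}-\zeta^*(2s-1)\frac{r^{2s}}{s}\Big).\tag{2}$$
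Lagarias and Suzuki [LS] proved the Riemann hypothesis for (2). Velásquez Castañón [V] obtained it, with simplicity of the zeros, from a general theorem on functions $H(s)\pm H(1-s)$. Weng's conjecture was proved in rank $3$ by Suzuki [Su] and in ranks $4$ and $5$ by Ki [Ki]. Ki, Komori and Suzuki [KKS] treated Weng's functions in all ranks, allowing finitely many exceptional zeros.

All these proofs start from a finite formula in $\zeta^*$. It is natural to ask whether the alignment of the zeros depends on such a formula, and how long it survives as $D$ shrinks towards a single lattice. We approach both questions by using Green's formula to write $Z_D$ as a flux through the boundary of $D$. The flux through the face $\min L=c_1$ supplies the function $H$.

The paper is organized as follows. In §2 we prove the flux formula, and in §3 we expand the integrand on each face. The main result is Theorem 7 in §4: the Riemann hypothesis holds for $Z_{D_r}$ whenever $\lambda\le\kappa\log n$. In §5 we treat arbitrary $D$, allowing finitely many exceptions. In §6 we follow the rank two family down to the hexagonal lattice. We do not obtain the Riemann hypothesis for any individual lattice. Indeed, Theorem 9 shows that in rank two it is lost before the limit is reached.

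## 2. Reduction to the boundary

We use the following result of [V, Théorème 4, Remarque a), Corollaire 5, Théorème 6].

**Lemma 1.** *Let $H$ be entire and real on the real axis, with finitely many zeros in $\sigma\ge1/2$. Put $F(s)=H(1-s)/H(s)$. Suppose that $F(s)=O(|s|^C)$ for large $|s|$ in that half-plane, and that $F(s)\to0$ as $\sigma\to+\infty$, uniformly in $t$. Then all but finitely many zeros of $H(s)\pm H(1-s)$ are simple and lie on $\sigma=1/2$. The number of zeros with $0<t<T$ is $\frac1\pi\arg H(\frac12+iT)+O(1)$. If $H$ has no zero in $\sigma\ge1/2$, there are no exceptions.*

Write $\mathbb R^n=\mathbb R^k\oplus\mathbb R^{n-k}$. Let $Y_k(c)$ be the set of $L\in X$ for which $L'=L\cap\mathbb R^k$ has rank $k$ and covolume $c$. It is an orbit of the group $P_k$ of block upper triangular matrices whose two diagonal blocks have determinant $1$. Let $\nu$ be its invariant probability measure.

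If $L''$ is the projection of $L$ to $\mathbb R^{n-k}$, then
$$L=\{(x,v):\ v\in L'',\ x\in Uv\},\qquad U\in\operatorname{Hom}(L'',\mathbb R^k/L').$$
Under $\nu$, the lattices $L'$ and $L''$ are independent with their invariant distributions, and $U$ is uniform on its torus. The lattice
$$M=(L'')^*=L^*\cap\mathbb R^{n-k}$$
has covolume $c$.

For a rotation invariant function $f$ of a lattice and a primitive sublattice of rank $k$, the unfolding formula [Si], [Th] is
$$\int_X\sum_{L'}f(L,L')\,d\mu=\beta_k\int_0^\infty\int_{Y_k(c)}f(L,L\cap\mathbb R^k)\,d\nu\,d(c^n).\tag{3}$$
Here $\beta_k=\beta_{n-k}>0$ and $\beta_1=V_n/(2\zeta(n))$.

From now on we omit the indices $k$ with $c_k=0$, and write $Y_k=Y_k(c_k)$. The *face* $D\cap Y_k$ is compact, because $\min L'\ge c_1$ and $\min M\ge c_1$ on it. Put
$$A=\nu(D\cap Y_1).$$

**Lemma 2.** (a) *For almost every $L\in Y_k$, no primitive sublattice other than $L'$ gives equality in the definition of $D$.*

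(b) *For $g\in P_k$ near the identity, $\nu(D\,\triangle\,gD)\ll_D\|g-1\|$.*

**Proof.** (a) Fix $L\in Y_k$ and a primitive sublattice $L_1\ne L'$ of rank between $1$ and $n-1$. The function $g\mapsto|gL_1|^2$ is a polynomial on the connected group $P_k$.

Suppose it is constant. A polynomial curve of constant norm is constant, so every unipotent one-parameter subgroup fixes the span of $L_1$. These subgroups generate $P_k$, whose only proper nonzero stable subspace is $\mathbb R^k$. This contradicts $L_1\ne L'$. Hence the level sets are null, and there are only countably many $L_1$.

(b) Let $N$ be a nilpotent matrix of rank one in the Lie algebra of $P_k$. Then $|e^{bN}L_1|^2$ is a polynomial of degree at most $2$ in $b$. If the arc $\{e^{bN}L:0\le b\le2\}$ meets $D$, then $L$ lies in a fixed compact set, so only boundedly many $L_1$ can violate their inequality on the arc. Thus $1_D$ has $O(1)$ jumps along it, and
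$$\int_0^1|1_D(e^{(b+\delta)N}L)-1_D(e^{bN}L)|\,db\ll\delta\qquad(0<\delta\le1).$$
Integrating over $L$ gives (b) for $g=e^{\pm\delta N}$. Such $N$ span the Lie algebra. Every $g$ near the identity is therefore a bounded product of these elements, with $\delta\ll\|g-1\|$. ∎

For a symmetric matrix $S$ of trace zero, put $\partial_Sf(L)=\frac{d}{du}f(e^{uS}L)|_{u=0}$. Define
$$S_k=\operatorname{diag}\Big(\frac1kI_k,\,-\frac1{n-k}I_{n-k}\Big),\qquad G_k(L,w)=-\frac{\partial_{S_k}E(L,w)}{2w}.$$
For $\sigma>1$ we have $G_k=\sum_{v\ne0}\langle S_kv,v\rangle|v|^{-2w-2}$. Finally, put
$$J_k(s)=\int_{D\cap Y_k}G_k(L,w)\,d\nu,\qquad H_k(s)=b_k\,s\,\pi^{-w}\Gamma(w)J_k(s),\qquad b_k=\frac{k(n-k)}{n-1}\beta_kc_k^n.$$

**Proposition 3.** *The $H_k$ are entire and real on the real axis. They satisfy $H_{n-k}(s)=H_k(1-s)$ and*
$$s(s-1)Z_D(s)=\sum_kH_k(s).\tag{4}$$
*In $\sigma\ge1/2$ the functions $c_1^{2w}J_k(s)$ have polynomial growth. As $\sigma\to+\infty$ they tend, uniformly in $t$, to $2A$ if $k=1$ and to $0$ otherwise.*

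**Proof.** The residues of $\Lambda(L,w)$ do not depend on $L\in X$. So $\partial_{S_k}\Lambda$ is entire, and so is
$$H_k=-\frac{b_k}{n}\int_{D\cap Y_k}\partial_{S_k}\Lambda\,d\nu.$$
Duality, followed by the exchange of the two blocks of coordinates, carries $(Y_k,\nu,S_k)$ to $(Y_{n-k},\nu,S_{n-k})$. With (1) this gives the symmetry.

Let $S$ run over an orthonormal basis of the symmetric matrices of trace zero, for the form $\operatorname{tr}(S^2)$. Put $\Delta=\sum\partial_S^2$. For a unit vector $\omega$,
$$\sum_S\langle S\omega,\omega\rangle^2=\frac{n-1}n,\qquad\sum_SS^2=\frac{(n-1)(n+2)}{2n}I.$$
Termwise differentiation and analytic continuation then give
$$\Delta\Lambda=\frac{n-1}{n}\,2w(2w-n)\Lambda=n(n-1)s(s-1)\Lambda.\tag{5}$$

Let $\eta_\varepsilon$ increase smoothly from $0$ to $1$ on $[0,\varepsilon]$, and be constant on either side. Form the locally finite product
$$\chi_\varepsilon(L)=\prod_k\prod_{L_1}\eta_\varepsilon\big(\log(|L_1|/c_k)\big),$$
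where $L_1$ runs over the primitive sublattices of rank $k$. It is smooth and supported in $D$. By invariance of $\mu$,
$$\int\chi_\varepsilon\,\Delta\Lambda\,d\mu=-\sum_S\int\partial_S\chi_\varepsilon\,\partial_S\Lambda\,d\mu.$$
The gradient of $\log|L_1|$ is the orthogonal projection onto the span of $L_1$, minus $\frac knI$. When that span is $\mathbb R^k$, it equals $\frac{k(n-k)}nS_k$. Apply the product rule, unfold by (3), and let $\varepsilon\to0$. By Lemma 2(a) and dominated convergence, the right side tends to
$$-\sum_kk(n-k)\beta_kc_k^n\int_{D\cap Y_k}\partial_{S_k}\Lambda\,d\nu=n(n-1)\sum_kH_k.$$
The left side tends to $n(n-1)s(s-1)Z_D(s)$. This proves (4).

For $\sigma\ge2$ and $L\in D$, the series for $c_1^{2w}G_k$ is dominated by $\sum(c_1/|v|)^{n\sigma}$. This gives boundedness there, and Lemma 2(a) gives the limits. The theta integral shows that $\partial_{S_k}\Lambda$ is bounded in vertical strips, uniformly on $D$. Polynomial growth of $G_k$ in $-1\le\sigma\le2$ follows from (1), Stirling's formula and the Phragmén–Lindelöf principle. ∎

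Suppose that $n\ge3$ and $A>0$. Put
$$H=\sum_{k<n/2}H_k+\tfrac12H_{n/2},\qquad H_0(s)=2Ab_1\,s\,\zeta^*(ns)\,c_1^{-ns},\qquad Q=H/H_0,$$
omitting $H_{n/2}$ when $n$ is odd. Then
$$s(s-1)Z_D(s)=H(s)+H(1-s).\tag{6}$$
In $\sigma\ge1/2$ the function $H_0$ is holomorphic and has no zeros, and $|\zeta(ns)|\gg1$. By Proposition 3, $Q(s)$ and $H(1-s)/H_0(s)$ have polynomial growth there. As $\sigma\to+\infty$ they tend uniformly to $1$ and $0$ respectively. Lemma 1 and the Phragmén–Lindelöf principle therefore give two criteria.

**(I)** If $|Q-1|\le1/2$ on $\sigma=1/2$, then all zeros of $Z_D$ are simple and lie on that line.

**(II)** If $Q-1\ll\tau^{-\delta}$ on $\sigma=1/2$ for some $\delta>0$, the same holds with finitely many exceptions.

## 3. Fourier expansion on a face

Write $e(x)=e^{2\pi ix}$ and $d_z(q)=\sum_{l\mid q}l^z$. The Fourier transform of $(1+|x|^2)^{-z}$ on $\mathbb R^k$ is the radial function
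$$B_z(\eta)=\frac{2\pi^z}{\Gamma(z)}\,\eta^{z-k/2}K_{z-k/2}(2\pi\eta).$$
This holds in $L^2$ for $\Re z>k/4$.

Let $L\in Y_k(c)$. Poisson summation over $L'$ gives the Chowla–Selberg–Terras expansion [Te]
$$E(L,w)=E(L',w)+\frac{\pi^w}{\Gamma(w)}\Lambda\Big(M,\frac n2-w\Big)+\frac1c\sum_{\xi,v}d_{k-2w}(q_\xi)|v|^{k-2w}B_w(|\xi||v|)\,e(\langle\xi,Uv\rangle).\tag{7}$$
Here $v$ runs over the primitive vectors of $L''$, and $\xi$ over the nonzero vectors of $(L')^*$. The integer $q_\xi$ is the largest one with $\xi/q_\xi\in(L')^*$. Each character occurs exactly twice, through $\pm(\xi,v)$. We call $|\xi||v|$ its *frequency*.

The summand of $G_k$ at $(|v|x,v)$ is $|v|^{-2w}\psi(x)$, where
$$\psi(x)=\frac1k(1+|x|^2)^{-w}-\frac n{k(n-k)}(1+|x|^2)^{-w-1}.$$
Its Fourier transform is $\Psi=\frac1kB_w-\frac{n}{k(n-k)}B_{w+1}$. The matrix $e^{uS_k}$ dilates $L'$ by $e^{u/k}$ and $M$ by $e^{u/(n-k)}$, so the first two terms of (7) are easily differentiated. After analytic continuation we obtain, on $\sigma=1/2$,
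$$G_k(L,w)=\frac{E(L',w)}k+\frac{\gamma(w)E(M,\bar w)}{n-k}+\sum_{\xi,v}g(\xi,v)\,e(\langle\xi,Uv\rangle).\tag{8}$$
Here $\gamma(w)$ has modulus $1$ and does not depend on $L$, and
$$g(\xi,v)=c^{-1}d_{k-2w}(q_\xi)\,|v|^{k-2w}\,\Psi(|\xi||v|).$$

On the critical line, the mean square of these coefficients is controlled uniformly in $t$, with no estimate for Bessel functions.

**Lemma 4.** *Let $\sigma=1/2$ and $n-k\ge2$. For every $\xi$,*
$$\int\sum_v|g(\xi,v)|^2\,dL''\le\frac{|d_{k-2w}(q_\xi)|^2}{c\,kV_k|\xi|^k}\int_{S^{n-1}}\langle S_k\omega,\omega\rangle^2\,d\omega,$$
*where $d\omega$ is surface measure. For $k=1$ the last integral is at most $2V_n/n$.*

**Proof.** By Siegel's formula, the primitive vectors of $L''$ have mean density $c/\zeta(n-k)\le c$. Polar coordinates and Plancherel's theorem give
$$\int_{\mathbb R^{n-k}}|v|^{2k-n}|\Psi(|\xi||v|)|^2\,dv=\frac{(n-k)V_{n-k}}{kV_k|\xi|^k}\|\psi\|_2^2.$$
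Now integrate $\langle S_ky,y\rangle^2|y|^{-n-4}$ over $1\le|y|\le2$, once in polar coordinates and once with $y=(|v|x,v)$. This shows that $(n-k)V_{n-k}\|\psi\|_2^2$ equals the spherical integral.

For $k=1$ we have $\langle S_1\omega,\omega\rangle=(n\omega_1^2-1)/(n-1)$. The integral is then $2nV_n/((n-1)(n+2))$. ∎

Let $\mathcal E(\Omega)$ be the squared $L^2(\nu)$ norm of the part of $1_D$ with frequencies at least $\Omega$. The shear $u_b(x,v)=(x+bv,v)$ multiplies a character by $e(\langle\xi,bv\rangle)$. Give the matrix $b$ independent centred Gaussian entries of variance $\Omega^{-2}$. Then $\mathbb E|1-e(\langle\xi,bv\rangle)|^2\ge1$ whenever $|\xi||v|\ge\Omega/2$. By Parseval's identity,
$$\mathcal E(\Omega/2)\le\mathbb E\ \nu(D\,\triangle\,u_bD).\tag{9}$$

The first two terms of (8) are Epstein zeta functions taken strictly to the right of their own critical lines. We bound them by Rogers's formula, as Södergren [So] does in that region.

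**Lemma 5.** *Let $M$ be a random lattice of rank $m\ge3$ and covolume $c$. If $a=\Re z>m/4$ and $z\ne m/2$, then, with an absolute constant,*
$$\int_{\min M\ge\rho}\Big|E(M,z)-\frac{mV_m\rho^{m-2z}}{c(2z-m)}\Big|^2dM\ll\frac{mV_m\rho^{m-4a}}{c(4a-m)}.$$

**Proof.** By Rogers [R], the variance of $\sum_{v\ne0}f(v)$ is
$$\frac1c\sum_{p\ne0,\ q\ge1,\ (p,q)=1}\int f(px)\overline{f(qx)}\,dx\le\frac{2\zeta(3/2)^2}{c}\|f\|_2^2.$$
Take $f(v)=|v|^{-2z}e^{-|v|^2/Y}1_{|v|\ge\rho}$. If $\min M\ge\rho$, then $\sum f(v)-c^{-1}\int f$ tends, as $Y\to\infty$, to the expression inside the absolute value.

For $a>m/2$ this is immediate. Otherwise, Mellin inversion shows that the sum and the integral contain the same polar term $\frac{mV_m}{2c}\Gamma(m/2-z)Y^{m/2-z}$, which cancels. Fatou's lemma completes the proof. ∎

## 4. Main result

In this section $D=D_r$ and $n\ge3$. Thus $H=H_1$ and
$$Q(s)=\frac{r^{2w}J_1(s)}{2A\zeta(2w)}.$$
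Put $\lambda'=V_{n-1}r^{n-2}$. By Stirling's formula, $\lambda'\ll\lambda^{1-2/n}$. All implied constants in this section are absolute.

**Proposition 6.** *Let $n\ge4$. Then $A\ge1-\lambda-\lambda'/2$. If $A>0$, then on the whole line $\sigma=1/2$,*
$$|Q-1|\ll\frac{\lambda'}n+\sqrt{\frac{\lambda'}{nA}}+\sqrt{\frac{\lambda}{nA}}\,\log\Big(2+\frac{n^{3/2}\lambda}{A}\Big).\tag{10}$$

**Proof.** We first count vectors in a shell $\rho_1\le|y|<\rho_2$, on average over $Y_1$. Averaging over $U$ and then over $L''$ shows that the mean number in $L\setminus L'$ is $V_n(\rho_2^n-\rho_1^n)$.

The set $L^*\setminus M$ consists of uniformly distributed translates of $M$, one in each hyperplane $y_1=j/r$ with $j\ne0$. The section of the shell by $y_1=x$ has volume
$$V_{n-1}\big((\rho_2^2-x^2)_+^{(n-1)/2}-(\rho_1^2-x^2)_+^{(n-1)/2}\big),$$
which is nonincreasing in $|x|$. Comparing the sum over $j$ with an integral, we find that the mean number in $L^*\setminus M$ is at most $V_n(\rho_2^n-\rho_1^n)$.

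The mean number of nonzero vectors of $M$ shorter than $r$ is $\lambda'$. Since vectors occur in pairs $\pm y$, the lower bound for $A$ follows.

The shear $u_b$ fixes $L'$ and $M$. It changes all other lengths, in $L$ and in $L^*$, by a factor at most $1+|b|$. The shell counts therefore give
$$\nu(D\,\triangle\,u_bD)\le2\lambda\big((1+|b|)^n-1\big)\le4n\lambda|b|\qquad(|b|\le1/n).$$
By subadditivity the last bound holds for every $b$. Hence (9) gives
$$\mathcal E(\Omega/2)\le\min\big(A,\ 4n^{3/2}\lambda/\Omega\big).\tag{11}$$

Now integrate (8), with $k=1$, over $D\cap Y_1$. The first term gives exactly $2A\zeta(2w)r^{-2w}$.

For the second term, use Cauchy–Schwarz and Lemma 5 with $m=n-1$, $c=\rho=r$ and $a=n/4$. Here $4a-m=1$ and $|2z-m|\ge n/2-1$. The contribution is
$$\ll r^{-n/2}\Big(\frac{A\lambda'}n+\sqrt{\frac{A\lambda'}n}\Big).$$

In the third term $\xi=\pm q/r$, and $|d_{1-2w}(q)|\le d_{-1}(q)$ because $n\ge4$. By Lemma 4, the terms with $2^j\le q<2^{j+1}$ have squared $L^2(\nu)$ norm
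$$\ll\frac{V_n}n\sum_{2^j\le q<2^{j+1}}\frac{d_{-1}(q)^2}q\ll\frac{V_n}n.$$
If the torus above $L''$ meets $D$, then $\min L''\ge\sqrt3\,r/2$. On such a torus these terms have frequency at least $2^{j-1}$. By (11) and Cauchy–Schwarz, the third term contributes
$$\ll\sqrt{\frac{V_n}n}\sum_{j\ge0}\min\Big(A,\frac{n^{3/2}\lambda}{2^j}\Big)^{1/2}\ll r^{-n/2}\sqrt{\frac{A\lambda}n}\,\log\Big(2+\frac{n^{3/2}\lambda}A\Big).$$
Since $|\zeta(2w)|\ge1/\zeta(2)$, we obtain (10). ∎

It remains to bound $A$ from below when $\lambda$ is large. The function $H$ itself provides this bound.

**Theorem 7.** *There is an absolute constant $\kappa>0$ with the following property. For every $n\ge2$ and every $r>0$ with*
$$V_nr^n\le\kappa\log n,$$
*all zeros of $Z_{D_r}(s)$ are simple and lie on the line $\sigma=1/2$. Any fixed $\kappa<1$ is admissible for all sufficiently large $n$.*

**Proof.** *Small $\lambda$.* For $n=2$ the assertion is the known result on (2); see [V, §10], or §6 below. For $n\ge4$, Proposition 6 gives $A\ge1/2$ and $|Q-1|\ll\lambda^{1/4}$, so (I) applies.

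Let $n=3$ and $r\le1$. Then $\min L''=r^{-1}\min M$, and the vectors of $L^*\setminus M$ have length at least $1/r$. So on $Y_1$ the condition $L\in D_r$ reduces to $\min M\ge r$. Consequently $A=1-3r/\pi$, and the third term of (8) integrates to zero. Apply (2) to $r^{-1/2}M$, with radius $r^{1/2}$, on the line $\Re\bar w=3/4$. It shows that the second term contributes $O(r^{-3/4}r^{1/4})$. Thus $Q-1\ll r$, and (I) applies when $r$ is small.

This proves the conclusion for all $n$ when $\lambda$ is below an absolute constant. It remains to prove the last sentence of the theorem.

*Large $n$.* Fix $0<\varepsilon<1$, and regard $A$ and $p=\mu(D_r)$ as functions of $\lambda$. The map $e^{uS_1}$ identifies $Y_1(r)$ with $Y_1(re^u)$, so $A$ is continuous by Lemma 2(a). By duality and (3),
$$1-p(\lambda)=2\mu\{L:\min L<r,\ \min L\le\min L^*\}=\frac1{\zeta(n)}\int_0^\lambda A(x)\,dx.\tag{12}$$
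Here ties between minimal vectors have measure zero, again by Lemma 2(a).

Consider any $\lambda\le\log n$ for which
$$A\ge n^{-1+\varepsilon/2}.\tag{13}$$
By (10) and Phragmén–Lindelöf, $Q=1+o(1)$ in $\sigma\ge1/2$. Here and below, $o(1)$ refers to $n\to\infty$ and is uniform in such $\lambda$. In particular (I) applies.

The function $F(s)=H(1-s)/H(s)$ is now holomorphic and of polynomial growth in $\sigma\ge1/2$, with modulus $1$ on the boundary. It is therefore bounded. Since $\zeta(2w)=1+o(1)$, Poisson's formula gives
$$F(1)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{-2i\vartheta(t)}}{1/4+t^2}\,dt+o(1),$$
where $\vartheta(t)=\arg\big(\Gamma(w+1)(\pi r^2)^{-w}\big)$ on $\sigma=1/2$. The derivative
$$\vartheta'(t)=\frac n2\Big(\Re\frac{\Gamma'}{\Gamma}(w+1)-\log(\pi r^2)\Big)$$
increases with $|t|$. Moreover $\frac{\Gamma'}\Gamma(n/4+1)>\log(n/4)$, while
$$\pi r^2=\big(\lambda\,\Gamma(n/2+1)\big)^{2/n}\le(1+o(1))\frac n{2e}.$$
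Hence $\vartheta'\ge n/7$ for large $n$. The first derivative test gives $F(1)=o(1)$.

Evaluate (6) at $s=1$. The left side is $2p/n$, and $H_0(1)=2A/n$. Therefore
$$p=A\,Q(1)\big(1+F(1)\big)=(1+o(1))A.\tag{14}$$

Condition (13) holds for small $\lambda$. Suppose equality in (13) first occurs at some $\lambda_1\le(1-\varepsilon)\log n$. On $(0,\lambda_1]$, equations (12) and (14) give $p'=-(1+o(1))p$. Hence
$$A(\lambda_1)=(1+o(1))\,e^{-(1+o(1))\lambda_1}\ge n^{-1+\varepsilon-o(1)},$$
a contradiction for large $n$. So (13), and with it (I), holds for all $\lambda\le(1-\varepsilon)\log n$. ∎

**Remarks.** a) The Minkowski–Hlawka density corresponds to $\lambda=2\zeta(n)$. In large rank the theorem goes beyond every fixed multiple of it.

b) The proof also gives $\mu(D_r)=e^{-(1+o(1))\lambda}$, so the theorem covers regions whose measure tends to zero. For fixed $\lambda$ this formula is contained in the Poisson law of Strömbergsson and Södergren [SS].

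**Question.** Does Theorem 7 remain true for $\lambda$ up to a constant multiple of $n$?

## 5. Global distribution of the zeros for an arbitrary truncation

**Theorem 8.** *Let $n\ge3$, and let $D$ be any region as in §1 with $A>0$. Then all but finitely many zeros of $Z_D$ are simple and lie on $\sigma=1/2$. The number of zeros with $0<t<T$ is*
$$\frac{nT}{2\pi}\log\frac{nT}{2\pi e\,c_1^2}+O_D(1).$$

**Proof.** Constants may now depend on $D$. We show that on $\sigma=1/2$, for $k\le n/2$, every term of (8) contributes $O(\tau^{-1/7})$ to $J_k$, except the first term when $k=1$. Then (II) applies, and Lemma 1 with Stirling's formula gives the count. We may assume that $\tau$ is large. Throughout, $L'$ and $L''$ may be restricted to fixed compact sets.

*The terms independent of $U$.* Each contributes a bounded multiple of $\int\Phi(N)E(N,z)\,dN$. Here $N$ is $L'$ or $M$, of rank $m$ with $2\le m<n$, and $z$ is $w$ or $\bar w$. The function $\Phi$ is the average of $1_D$ over the other coordinates. It has compact support, and Lemma 2(b) gives
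$$\|\Phi(g\,\cdot)-\Phi\|_2\ll\|g-1\|^{1/2}\qquad(g\in SL_m(\mathbb R)\text{ near }1).$$
Smoothing at scale $\delta$ produces $\Phi_\delta$ with $\|\Phi-\Phi_\delta\|_2\ll\delta^{1/2}$ and $\|\Delta\Phi_\delta\|_2\ll\delta^{-2}$.

By (5) in rank $m$, the function $E(N,z)$ has an eigenvalue of size $\tau^2$. Its $L^2$ norm on a compact set is $O(1)$ if $m\ge3$, by Lemma 5. If $m=2$, it is $O(\tau^{1/4+\varepsilon})$ by the convexity bound, because $\Re z\ge3/4$. Integrating by parts and taking $\delta=\tau^{-4/5}$, we get
$$\int\Phi E\,dN\ll\tau^{1/4+\varepsilon}\big(\delta^{1/2}+(\delta\tau)^{-2}\big)\ll\tau^{-3/20+\varepsilon}.$$

*The other terms.* Let $G^\Omega$ be the part of (8) with frequency in $[\Omega,2\Omega)$. Only $\Omega\gg1$ and $|\xi|\ll\Omega$ occur. Since $k\le n/2$, we have $d_{k-2w}(q_\xi)\ll\Omega^\varepsilon$. Lemma 4 gives
$$\|G^\Omega\|_2^2\ll\Omega^\varepsilon\sum_{0<|\xi|\ll\Omega}|\xi|^{-k}\ll\Omega^{2\varepsilon}.$$

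For low frequencies we use the series
$$K_\alpha(x)=\frac12\sum_\pm\Gamma(\pm\alpha)(x/2)^{\mp\alpha}\sum_{j\ge0}\frac{(x/2)^{2j}}{j!\,(1\mp\alpha)_j}.$$
The inner sums are bounded when $x^2\ll|\Im\alpha|$. Since $\Re w\ge k/2$, Stirling's formula shows that $B_w(\eta)$ and $B_{w+1}(\eta)$ are $O(\tau^{-k/2})$ for $\eta\le\sqrt\tau$. So if $2\Omega\le\sqrt\tau$, then
$$\|G^\Omega\|_2^2\ll\Omega^\varepsilon\tau^{-k}\sum_{0<|v|\ll\Omega}|v|^{2k-n}(\Omega/|v|)^k\ll\Omega^{2\varepsilon}\,\Omega/\tau.$$

Lemma 2(b) and (9) give $\mathcal E(\Omega)\ll1/\Omega$. Summing $\mathcal E(\Omega)^{1/2}\|G^\Omega\|_2$ over dyadic $\Omega$, we obtain $O(\tau^{-1/4+\varepsilon})$. ∎

**Remarks.** a) For $D_r$, the hypothesis $A>0$ holds as soon as $\mu(D_r)>0$. Otherwise (4) would give $Z_{D_r}=0$, although this function has a pole.

b) For the semistable region, $A$ is the measure of the semistable lattices of rank $n-1$, which is positive. In that case the theorem recovers, without the explicit formula, the conclusion of [KKS] for Weng's rank $n$ zeta function.

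c) Exceptional zeros do occur. Let $n=8$ and let $r$ increase to $\sqrt2$. Then $D_r$ shrinks to the rotations of $E_8$, the unique densest lattice [CS]. We have $E(E_8,w)=240\cdot2^{-w}\zeta(w)\zeta(w-3)$, which has infinitely many zeros with $\sigma>3/4$. By Hurwitz's theorem, the number of zeros of $Z_{D_r}$ off the critical line tends to infinity.

## 6. Rank two: from Weng's zeta function to a Dedekind zeta function

For $n=2$, the region $D_r$ is the modular fundamental domain cut at height $r^{-2}$. Its integral is the truncated Eisenstein integral of [LS], and $r=1$ gives Weng's zeta function. For $r>1$ formula (2) no longer holds. As $r^2$ increases to $2/\sqrt3$, the region shrinks to the hexagonal lattice. If every $Z_{D_r}$ satisfied the Riemann hypothesis, Hurwitz's theorem would therefore give it for $\zeta(s)$.

**Theorem 9.** *Let $n=2$ and $0<r^2<2/\sqrt3$.*

(i) *All but finitely many zeros of $Z_{D_r}$ are simple and lie on $\sigma=1/2$.*

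(ii) *There is $r_1>1$ such that there are no exceptions for $r\le r_1$.*

(iii) *If $r^2=\frac2{\sqrt3}e^{-\varepsilon}$ with $\varepsilon>0$ sufficiently small, then $Z_{D_r}$ has $\gg1/\varepsilon$ zeros in the half-plane $\sigma>1$.*

**Proof of (i) and (ii).** Here $w=s$. There is a single face, and (4) reads $s(s-1)Z_{D_r}=H_1$. Define the entire function
$$H(s)=b_1s\,\pi^{-s}\Gamma(s)\int_{D\cap Y_1}\big(sG_1+(s-1)E\big)\,d\nu=sH_1(s)+b_1s(s-1)\int_{D\cap Y_1}\Lambda\,d\nu.$$
Both $H_1$ and $\Lambda$ are invariant under $s\mapsto1-s$. Hence
$$H(s)-H(1-s)=(2s-1)s(s-1)Z_{D_r}(s),$$
$$H(1-s)=b_1s(s-1)\pi^{-s}\Gamma(s)\int_{D\cap Y_1}(E-G_1)\,d\nu.$$
Put $H_0=2Ab_1s(2s-1)\zeta^*(2s)r^{-2s}$ and $Q=H/H_0$. Recall that $1/\zeta(2s)\ll\log(1+\tau)$ for $\sigma\ge1/2$ [Ti, §3.11]. As in Proposition 3, $Q$ and $H(1-s)/H_0(s)$ have polynomial growth in $\sigma\ge1/2$, and tend uniformly to $1$ and $0$ as $\sigma\to+\infty$. So (I) and (II) remain valid.

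The second terms of (7) and (8) cancel in $sG_1+(s-1)E$. The face is the complement in $\mathbb R/\mathbb Z$ of an interval of length
$$\delta=1-A=2\sqrt{(1-r^{-4})_+}<1.$$
Its $q$-th Fourier coefficient has modulus at most $\min(\delta,1/|q|)$ for $q\ne0$. For $r\le1$ we get $Q=1$. For $r>1$ we get, on $\sigma=1/2$,
$$|Q-1|\ll\frac{\log(1+\tau)}A\sum_{q\ge1}\min(\delta,1/q)\,d_0(q)\big(|B_s(q/r^2)|+|B_{s+1}(q/r^2)|\big).\tag{15}$$

For $\eta\ge\sqrt3/2$, both $B_s(\eta)$ and $B_{s+1}(\eta)$ are oscillatory integrals with phase $t\log(1+x^2)+2\pi\eta x$. Their amplitudes are $(1+x^2)^{-1/2}$ and $(1+x^2)^{-3/2}$. We apply van der Corput's derivative tests.

- On $|x|\le2$, the second and third derivatives of $\log(1+x^2)$ have no common zero. This range gives $O(\tau^{-1/3})$.
- Each dyadic range in $2\le|x|\le\tau$ gives $O(\tau^{-1/2})$, by the second derivative.
- The range $|x|\ge\tau$ gives $O(1/\tau)$, by the first derivative.

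So both integrals are $O(\tau^{-1/3})$. For $\eta\ge\tau$, the first derivative test on the whole line gives $O(1/\eta)$. Using $\min(\delta,1/q)\le\delta^{1/10}q^{-9/10}$ in (15), we find
$$|Q-1|\ll\frac{\delta^{1/10}}{1-\delta}\,\tau^{-1/5},$$
with an absolute constant. Now (i) follows from (II), and (ii) follows from (I).

**Proof of (iii).** Let $\varrho=e^{2\pi i/3}$ and $L_0=(2/\sqrt3)^{1/2}\,\mathbb Z[\varrho]$. Up to rotation, the lattices near $L_0$ are $g_uL_0$ with $u\in\mathbb C$ small, where
$$g_u=\exp\frac12\begin{pmatrix}\Re u&\Im u\\ \Im u&-\Re u\end{pmatrix},\qquad\log\frac{|g_uv|^2}{|v|^2}=\Re(\bar ue^{2i\arg v})+O(|u|^2).$$
After dilation by $1/\varepsilon$, the region $D_r$ tends in these coordinates to the triangle
$$\mathcal T=\{u:\ \Re(\bar u\varrho^j)\ge-1,\ j=0,1,2\}.$$

For small $a>0$, let $\Phi_a(\theta)$ be the mean of $\exp(-ia\Re(\bar ue^{2i\theta}))$ over $\mathcal T$. By the symmetries of $\mathcal T$,
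$$\Phi_a(\theta)=\sum_{j\ge0}\phi_j(a)\cos6j\theta.$$
The mean of $(\Re u)^3$ over $\mathcal T$ is $1/5$. Taylor expansion therefore gives
$$\phi_0=1+O(a),\qquad\phi_1=ia^3/30+O(a^4),\qquad\phi_j\ll(2a)^{3j}.$$

Fix $a$, and let $z$ lie in a compact subset of $\Re z>1$. As $\varepsilon\to0$ and $\varepsilon t\to a$, absolute convergence gives
$$\frac{(2/\sqrt3)^{z+it}}{6\mu(D_r)}\int_{D_r}E(L,z+it)\,d\mu=\frac16\sum_{0\ne\alpha\in\mathbb Z[\varrho]}\frac{\Phi_a(\arg\alpha)}{(N\alpha)^{z+it}}+o(1).\tag{16}$$

Let $f$ be the completely multiplicative function with $f(3)=-i$, with $f(p)=-1$ for $p\equiv1\pmod 3$, and with $f(p)=i$ for $p\equiv2\pmod3$. Replace $(N\alpha)^{-it}$ by $f(N\alpha)$ in the series (16). The result is $\mathcal L=\sum_j\phi_j(a)\mathcal L_j$, where
$$\mathcal L_j(z)=\frac{L(2z,\chi^{2j})}{L(z,\chi^j)}\cdot\frac{1+(-1)^j3^{-z}}{1+i(-1)^j3^{-z}},\qquad\chi(\alpha)=(\alpha/|\alpha|)^6.$$
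The Hecke $L$-functions of $\chi$ and $\chi^2$ are real and nonzero on $[1,\infty)$, hence positive there. So there are $p_0,p_1>0$ with
$$\mathcal L_0(z)\sim\frac{p_0(z-1)}{3+i}\quad(z\to1),\qquad\mathcal L_1(1)=\frac{p_1}{3-i}.$$
Moreover $\mathcal L_2$ is bounded near $1$, and every $\mathcal L_j$ is $O(1/(\Re z-1))$ for $1<\Re z\le2$. Consequently, as $a\to0$,
$$a^{-3}\mathcal L(1+a^3y)\longrightarrow\frac{p_0\,y}{3+i}+\frac{i\,p_1}{30(3-i)}$$
locally uniformly in $\Re y>0$. The limit vanishes at $y=p_1(3-4i)/(150p_0)$, which has positive real part. By Hurwitz's theorem we can fix $a$ so that $\mathcal L$ has an isolated zero $z_0$ with $\Re z_0>1$.

Choose a small circle about $z_0$, inside $\Re z>1$, on which $\mathcal L$ does not vanish. By Kronecker's theorem, the series in (16) approximates $\mathcal L$ on this circle to any prescribed accuracy, for a relatively dense set of $t$. The error term in (16) is also small when $|\varepsilon t-a|\le\eta$, for a small fixed $\eta>0$ and all small $\varepsilon$. By Rouché's theorem, each $t$ satisfying both conditions gives a zero of $Z_{D_r}$ near $z_0+it$. The interval has length $2\eta/\varepsilon$, so we obtain $\gg1/\varepsilon$ distinct zeros. ∎

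## References

[CS] J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.

[DH] H. Davenport and H. Heilbronn, On the zeros of certain Dirichlet series, *J. London Math. Soc.* 11 (1936).

[Ki] H. Ki, On the zeros of Weng's zeta functions, *Int. Math. Res. Not.* (2010).

[KKS] H. Ki, Y. Komori and M. Suzuki, On the zeros of Weng zeta functions for Chevalley groups, *Manuscripta Math.* 148 (2015); arXiv:1011.4583.

[LS] J. C. Lagarias and M. Suzuki, The Riemann hypothesis for certain integrals of Eisenstein series, *J. Number Theory* 118 (2006).

[R] C. A. Rogers, Mean values over the space of lattices, *Acta Math.* 94 (1955).

[Si] C. L. Siegel, A mean value theorem in geometry of numbers, *Ann. of Math.* 46 (1945).

[So] A. Södergren, On the value distribution of the Epstein zeta function in the critical strip, *Duke Math. J.* 162 (2013).

[SS] A. Strömbergsson and A. Södergren, On a mean value formula for multiple sums over a lattice and its dual, arXiv preprint, 2022.

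[Su] M. Suzuki, A proof of the Riemann hypothesis for the Weng zeta function of rank 3 for the rationals, in *The Conference on L-Functions*, World Scientific, 2007.

[Te] A. Terras, Bessel series expansions of the Epstein zeta function and the functional equation, *Trans. Amer. Math. Soc.* 183 (1973).

[Th] J. L. Thunder, Higher-dimensional analogs of Hermite's constant, *Michigan Math. J.* 45 (1998).

[Ti] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford, 1986.

[V] O. Velásquez Castañón, Majoration du nombre de zéros d'une fonction méromorphe en dehors d'une droite verticale et applications, arXiv preprint, December 2007.

[W] L. Weng, Symmetries and the Riemann hypothesis, arXiv:0803.1269.
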